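\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[A short proof of completeness for fractional Sobolev metrics]{A short proof of completeness for fractional Sobolev metrics on spaces of immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

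\subjclass[2020]{58B20, 58D10, 46E35}
\keywords{immersed curves, fractional Sobolev metrics, completeness, minimizing geodesics, tame estimates}

\begin{abstract}
Bauer, Heslin and Maor identified $3/2$ as the critical order for completeness of reparametrization-invariant Sobolev metrics on closed immersed curves. We give a short proof of their theorem, including the existence of minimizing geodesics, the description of the metric completion and the incompleteness statements. The proof rests on one inequality: for curves whose speed is bounded above and below, the flat $H^r$-norm is at most the invariant one times a factor that is linear in the $H^r$-norm of the curve. A single application of Gr\"onwall's inequality then treats all real orders $r>3/2$ at once. Only textbook results are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and Motivation.}
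In shape analysis, curves are compared by means of geodesics of a Riemannian metric that does not depend on their parametrization. One therefore wants to know whether geodesics exist for all time, and whether two given curves are joined by a shortest one. As the Hopf--Rinow theorem is not available in infinite dimensions, these are separate questions.

For Sobolev metrics of integer order at least two they were answered by Bruveris--Michor--Mumford \cite{BMM} and Bruveris \cite{Br15}; see \cite{BMaM} for manifold-valued curves. For metrics of fractional order, Bauer--Bruveris--Kolev \cite{BBK} established local well-posedness of the geodesic equation, and Bauer--Heslin--Maor \cite{BHM} proved completeness above the order $3/2$. The purpose of this article is to give a simpler proof of the latter result.

\subsection*{Main results.}
Let $\I^r$ be the space of closed immersed curves of class $H^r$ in $\R^d$, and let $G^q$ be the invariant Sobolev metric of order $q$; see Section~\ref{sec:curves}.

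\begin{theorem*}[Completeness, \cite{BHM}]
For $q>3/2$ the space $(\I^q,G^q)$ is metrically complete, and each of its components is geodesically convex. The metric $G^q$ on smooth immersions is geodesically complete for $q>3/2$ and geodesically incomplete for $q<3/2$.
\end{theorem*}

We prove the full five-part statement \cite[Theorem~4.1]{BHM}, which is Theorem~\ref{thm:main} below. The main difficulty is to show that the $G^r$-norm dominates the $H^r$-norm uniformly on metric balls. We deduce this from two inequalities:
\begin{align}
\norm{D_sh}_{L^\infty}&\le A\norm{h}_{G^r_c}&&\text{for all curves }c,\label{eq:first}\\
\norm{h}_{H^r}&\le C_K\big(1+\norm{c}_{H^r}\big)\norm{h}_{G^r_c}&&\text{if }K^{-1}\le|c'|\le K.\label{eq:second}
\end{align}
Along a path $c(t)$, the first bounds the growth of $\log|c'|$ by the length of the path. The second, applied to $h=\dot c$, then does the same for $\log(1+\norm{c}_{H^r})$. So the factor in \eqref{eq:second} is bounded on metric balls.

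Inequality \eqref{eq:first} is Cauchy--Schwarz. Inequality \eqref{eq:second} is a bound for the norm $M_r$ of the reparametrization operator on $H^r$. The chain rule bounds $M_r$ in terms of $M_{r-1}$, interpolation gives $M_{r-1}\lesssim M_r^{1-1/r}$, and this sublinear term can be absorbed.

\subsection*{Comparisons with earlier proofs.}
The reduction of completeness to a comparison of norms on metric balls, and the use of $\log|c'|$, come from \cite{BMM,Br15}. The reduction is put in abstract form by Bauer--Maor--Wirth \cite{BMW}. What changes here is the proof of the comparison. In \cite[Lemmas~4.2--4.7]{BHM}, which extend the method of \cite{Br15}, the length, its inverse, the unit tangent, the speed and their higher arc length derivatives each receive their own Gr\"onwall argument. The cases $r\le2$ and $r>2$ are treated separately, the second by two inductions. Our proof of the comparison needs no variation formulas for higher derivatives, no induction and no distinction of cases.

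Estimates that are linear in the highest norm are classical \cite{Moser,Hamilton}; for bi-Lipschitz changes of variables in fractional spaces see also \cite{Prats}. We claim no novelty for Lemma~\ref{lem:composition} as an inequality, but we prove it in full. The way we use it is modeled on continuation criteria of Beale--Kato--Majda type \cite{BKM}.

The remaining parts of the theorem follow known strategies, credited where they appear, and we prove them completely. In particular, we include the existence of minimizers, for which \cite{BHM} refers to the integer-order case. We also prove that regularity is preserved when $r-q$ is not an integer, a case not covered by the statement in \cite{Br17}.

\subsection*{Future directions}
At the order $3/2$ inequality \eqref{eq:first} fails, and our argument says nothing about geodesic completeness there. It would also be of interest to know whether an estimate like \eqref{eq:second} can help with the conjecture of \cite{BMW} on fractional metrics for immersions of higher dimension.

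\subsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts we use, defines the metrics and proves \eqref{eq:first}. Section~\ref{sec:distance} gives a lower bound on the geodesic distance, which is needed only for metric incompleteness. Section~\ref{sec:completeness} proves \eqref{eq:second} and the theorem. The appendix gives a short proof that the metrics are smooth.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev Spaces}
Let $\cir=\R/\Z$. A prime denotes the derivative in $\theta\in\cir$, and a dot the derivative in time. For $a\ge0$ put
\[
\norm{f}_{H^a}^2=\sum_{k\in\Z}(1+k^2)^a|\hat f(k)|^2,\qquad
\norm{f}_{\dot H^a}^2=\sum_{k\in\Z}|k|^{2a}|\hat f(k)|^2,
\]
where $\hat f(k)=\int_0^1f(\theta)e^{-2\pi ik\theta}d\theta$ and $0^0=1$. We write $P_N$ for the projection onto the frequencies $|k|\le N$, and $\tau_\alpha f=f(\cdot+\alpha)$.

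\begin{proposition}[Standard facts]\label{prop:standard}\leavevmode
\begin{enumerate}[(i)]
\item For $b>j+\frac12$ the space $H^b$ embeds compactly in $C^j$.
\item If a linear operator has norm $M_0$ on $L^2$ and $M_b$ on $H^b$, $b>0$, then its norm on $H^a$ is at most $M_0^{1-a/b}M_b^{a/b}$ for $0\le a\le b$.
\item For $b>\frac12$ and $F\in C^\infty(\R)$, Moser's inequalities hold:
\begin{align}
\norm{fg}_{H^b}&\le C\big(\norm{f}_{H^b}\norm{g}_{L^\infty}+\norm{f}_{L^\infty}\norm{g}_{H^b}\big),\label{eq:product}\\
\norm{F(f)}_{H^b}&\le C'\big(1+\norm{f}_{H^b}\big).\label{eq:moser}
\end{align}
Here $C$ depends only on $b$, and $C'$ only on $b$, $F$ and an upper bound for $\norm{f}_{L^\infty}$.
\end{enumerate}
\end{proposition}

Part (i) is the Sobolev embedding theorem, and (ii) is interpolation of weighted $\ell^2$-spaces \cite[Theorem~5.4.1]{BL}. For (iii) see \cite[Corollary~2.86 and Theorem~2.87]{BCD}; the periodic case follows by multiplying with a cutoff. By (i)--(iii), multiplication $H^b\times H^a\to H^a$ is bounded for $b>\frac12$ and $0\le a\le b$.

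Finally, for $0<p<1$, Plancherel's theorem and scaling in $\alpha$ give
\begin{equation}\label{eq:gagliardo}
\int_\R\frac{\norm{\tau_\alpha f-f}_{H^a}^2}{|\alpha|^{1+2p}}\,d\alpha=\gamma_p\sum_{k\in\Z}(1+k^2)^a|k|^{2p}|\hat f(k)|^2,
\end{equation}
where $\gamma_p=\int_\R|e^{2\pi i\alpha}-1|^2|\alpha|^{-1-2p}d\alpha\in(0,\infty)$.

\subsection{Riemannian Geometry of Immersed Curves}\label{sec:curves}
Fix $d\ge2$. For $\frac32<r\le\infty$ let
\[
\I^r=\{c\in H^r(\cir,\R^d):c'\text{ vanishes nowhere}\}.
\]
This is an open subset of $H^r$, and $\I^\infty=\Imm(\cir,\R^d)$. For $c\in\I^r$ let $l_c$ be its length, and put
\[
D_sh=\frac{h'}{|c'|},\qquad\psi_c(\theta)=\frac1{l_c}\int_0^\theta|c'|,\qquad h^c=h\circ\psi_c^{-1}.
\]
For finite $q\in[0,r]$ the metric $G^q$ is defined by
\begin{equation}\label{eq:metric}
\norm{h}_{G^q_c}^2=\sum_{k\in\Z}\lambda_k(l_c)\,|\widehat{h^c}(k)|^2,\qquad\lambda_k(l)=l\big(1+\kappa|k/l|^{2q}\big).
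\end{equation}
Here $\kappa>0$ is a fixed constant, whose effect on other constants we suppress. The metric of \cite{BHM} has $\kappa=1$. A reparametrization of $c$ and $h$ changes $h^c$ only by a rotation or reflection of $\cir$, so it preserves \eqref{eq:metric}. So does the action of $O(d)$.

\begin{proposition}\label{prop:smooth}
For $\frac32<r<\infty$ and $0\le q\le r$, the map $c\mapsto G^q_c$ is smooth from $\I^r$ to the bounded bilinear forms on $H^q$.
\end{proposition}

For $q=r$ this is part of \cite[Theorem~7.1]{BBK}. Appendix~\ref{app} has a direct proof for all $q$. It follows that each point of $\I^r$ has a convex neighborhood in which
\begin{equation}\label{eq:segments}
\text{the segment from $c_0$ to $c_1$ has $G^q$-length at most }C\norm{c_1-c_0}_{H^r}.
\end{equation}

The distance $\dist_{G^q}$ on $\I^r$ is the infimum of the lengths of piecewise $C^1$ paths in $\I^r$; it is infinite between different components. The energy of a path is $E(c)=\int\norm{\dot c}_{G^q_c}^2dt$. A \emph{geodesic} is a smooth path that is critical for $E$, with fixed endpoints, on every compact time interval. For finite $r$, reparametrization in time and density show that $\dist_{G^q}^2$ is the infimum of $E$ over connecting paths on $[0,1]$, whether these are piecewise $C^1$ or of class $H^1$ in time.

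We use two general facts about a smooth metric $G$ on an open subset of a Hilbert space that is \emph{strong}, meaning that each $G_c$ induces the Hilbert topology. First, critical points of $E$ of class $H^1$ are smooth and solve a smooth second-order ODE. Indeed, they satisfy $G_c(\dot c,\cdot)=\mathrm{const}+\frac12\int_0^tD_cG(\dot c,\dot c)$, and $G_c$ is invertible. Second, metric completeness implies geodesic completeness \cite[VIII, Proposition~6.5]{Lang}.

The next lemma contains \eqref{eq:first}. Its constant does not depend on the curve.

\begin{lemma}\label{lem:sobolev}
There is $A=A(q)$ such that, for all $c\in\I^r$ and $h\in H^q$,
\begin{align*}
\norm{h}_{L^\infty}&\le A\big(1+l_c^{-1/2}\big)\norm{h}_{G^q_c}&&\text{if }q>\tfrac12,\\
\norm{D_sh}_{L^\infty}&\le A\norm{h}_{G^q_c}&&\text{if }q>\tfrac32.
\end{align*}
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$, $q>j+\frac12$ and $l=l_c$. Comparing a sum with an integral,
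\[
\sum_{k\ne0}\frac{|k/l|^{2j}}{\lambda_k(l)}\le\frac Cl\sum_{k\ne0}\big(1+|k/l|\big)^{2j-2q}\le C\int_\R(1+|x|)^{2j-2q}dx=:B^2<\infty.
\]
By Cauchy--Schwarz, $\sum_{k\ne0}|k/l|^j|\widehat{h^c}(k)|\le B\norm{h}_{G^q_c}$. For $j=0$ add the bound $|\widehat{h^c}(0)|\le l^{-1/2}\norm{h}_{G^q_c}$. For $j=1$ use $D_sh=l^{-1}(h^c)'\circ\psi_c$.
\end{proof}

\section{Geodesic Distance}\label{sec:distance}
The following bound, and the idea of controlling the length by the diameter, are from \cite[Theorem~3.1]{BHM}.

\begin{proposition}\label{prop:distance}
Let $q>\frac12$, let $c_0,c_1\in\I^r$, and let $\delta$ be the diameter of the image of $c_0$. Then
\[
m:=\min\big\{\norm{c_1-c_0}_{L^\infty},\delta/4\big\}\le A\big(1+\delta^{-1/2}\big)\dist_{G^q}(c_0,c_1).
\]
In particular, $\dist_{G^q}$ separates points, and convergence with respect to it implies uniform convergence.
\end{proposition}

\begin{proof}
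Follow a path from $c_0$ to $c_1$ until the first time $t_0$ at which $\norm{c(t_0)-c_0}_{L^\infty}=m$. Up to that time $c(t)$ has diameter at least $\delta/2$, and hence length at least $\delta$. Now apply Lemma~\ref{lem:sobolev} in $m\le\int_0^{t_0}\norm{\dot c}_{L^\infty}dt$.
\end{proof}

\begin{remark}
As shown in \cite{BHM}, the condition $q>\frac12$ is sharp. For a smooth curve $c_0$ and a path $\varphi(t)$ in $\Diff(\cir)$ with $u=\dot\varphi\circ\varphi^{-1}$, the path $c_0\circ\varphi(t)$ has speed $\norm{uc_0'}_{G^q_{c_0}}\le C\norm{u}_{H^q}$. For $q\le\frac12$ the right-invariant $H^q$-distance on $\Diff(\cir)$ vanishes \cite{BBHM}, so $c_0$ is at distance zero from its rotations $\tau_\alpha c_0$. We do not use this below.
\end{remark}

\section{Completeness Properties}\label{sec:completeness}
We now state the theorem of \cite{BHM} in full.

\begin{theorem}\label{thm:main}
Let $r>\frac32$. In \textup{(3)--(5)} the value $r=\infty$ is allowed.
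\begin{enumerate}
\item The space $(\I^r,\dist_{G^r})$ is metrically complete.
\item Any two curves in the same component of $\I^r$ are joined by a minimizing $G^r$-geodesic.
\item For $\frac32<q\le r$ the space $(\I^r,G^q)$ is geodesically complete: each initial condition determines a unique geodesic, defined on all of $\R$.
\item For $\frac12<q<r$ the space $(\I^r,\dist_{G^q})$ is metrically incomplete. If moreover $q>\frac32$, its completion is $(\I^q,\dist_{G^q})$.
\item For $0\le q<\frac32$ the space $(\I^r,G^q)$ is geodesically incomplete.
\end{enumerate}
\end{theorem}

The restriction to a component in (2) is necessary, since planar curves with different turning numbers are not joined by any path. For $d\ge3$ the space is connected.

The core of the proof is the following bound on the metric balls $B(c_0,\rho)$ of $\dist_{G^r}$. It shows in particular that $G^r$ is a strong metric on $\I^r$.

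\begin{lemma}\label{lem:balls}
Let $\frac32<r<\infty$, $c_0\in\I^r$ and $\rho>0$. There is a constant $C$ such that, for all $c\in B(c_0,\rho)$ and $h\in H^r$,
\[
|c'|\ge C^{-1}\qquad\text{and}\qquad\norm{h}_{H^r}\le C\norm{h}_{G^r_c}.
\]
\end{lemma}

We first estimate the reparametrization operator.

\begin{lemma}\label{lem:composition}
Let $\frac32<r<\infty$, and let $\psi$ be a diffeomorphism of $\cir$ with $\psi'\in H^{r-1}$ and $K^{-1}\le\psi'\le K$. Then, for all $f\in H^r$,
\[
\norm{f\circ\psi}_{H^r}\le C(r,K)\big(1+\norm{\psi'}_{H^{r-1}}\big)\norm{f}_{H^r}.
\]
\end{lemma}

\begin{proof}
Constants depend only on $r$ and $K$. Suppose first that $\psi$ is smooth, and let $M_a$ be the norm of $f\mapsto f\circ\psi$ on $H^a$. It is finite for integer $a$ by the chain rule, and so for all $a\ge0$ by interpolation. A change of variables gives $M_0\le K^{1/2}$. By \eqref{eq:product} and the embedding $H^r\subset C^1$,
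\begin{align*}
\norm{f\circ\psi}_{H^r}&\lesssim\norm{f\circ\psi}_{L^2}+\norm{\psi'\cdot(f'\circ\psi)}_{H^{r-1}}\\
&\lesssim\norm{f}_{L^2}+\norm{\psi'}_{H^{r-1}}\norm{f'}_{L^\infty}+\norm{f'\circ\psi}_{H^{r-1}}\\
&\lesssim\big(1+\norm{\psi'}_{H^{r-1}}+M_{r-1}\big)\norm{f}_{H^r}.
\end{align*}
Proposition~\ref{prop:standard}(ii) gives $M_{r-1}\le M_0^{1/r}M_r^{1-1/r}$. With Young's inequality we obtain
\[
M_r\le C\big(1+\norm{\psi'}_{H^{r-1}}+M_r^{1-1/r}\big)\le C'\big(1+\norm{\psi'}_{H^{r-1}}\big)+\tfrac12M_r,
\]
and we subtract $\frac12M_r$ from both sides.

For general $\psi$, convolve its lift to $\R$ with a nonnegative mollifier. The resulting $\psi_\varepsilon$ satisfy $K^{-1}\le\psi_\varepsilon'\le K$ and $\norm{\psi_\varepsilon'}_{H^{r-1}}\le\norm{\psi'}_{H^{r-1}}$. Since $f\circ\psi_\varepsilon\to f\circ\psi$ uniformly, the estimate passes to the limit by Fatou's lemma for Fourier series.
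\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Each point of the ball is reached from $c_0$ by a path $c(t)$ of length less than $\rho$, and such a path stays in the ball. By Lemma~\ref{lem:sobolev},
\[
\big|\partial_t\log|c'|\big|=\big|\langle D_s\dot c,D_sc\rangle\big|\le A\norm{\dot c}_{G^r_c}.
\]
Integrating, we find $K$ such that $K^{-1}\le|c'|\le K$ on the whole ball. From now on constants depend only on $r$, $d$ and $K$.

For $c$ in the ball we have $K^{-1}\le l_c\le K$, so \eqref{eq:metric} gives $\norm{h^c}_{H^r}\lesssim\norm{h}_{G^r_c}$. Also $\psi_c'=|c'|/l_c$ lies between $K^{-2}$ and $K^2$. Apply \eqref{eq:product} to $\langle c',c'\rangle$, and then \eqref{eq:moser} with a function $F$ that equals the square root on $[K^{-2},K^2]$. This gives $\norm{\psi_c'}_{H^{r-1}}\lesssim1+\norm{c}_{H^r}$. Since $h=h^c\circ\psi_c$, Lemma~\ref{lem:composition} yields
\begin{equation}\label{eq:linear}
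\norm{h}_{H^r}\le C_K\big(1+\norm{c}_{H^r}\big)\norm{h}_{G^r_c}.
\end{equation}
Along the paths above we therefore have
\[
\frac d{dt}\log\big(1+\norm{c}_{H^r}\big)\le\frac{\norm{\dot c}_{H^r}}{1+\norm{c}_{H^r}}\le C_K\norm{\dot c}_{G^r_c}.
\]
Hence $1+\norm{c}_{H^r}\le(1+\norm{c_0}_{H^r})e^{C_K\rho}$ on the ball. Inserting this in \eqref{eq:linear} finishes the proof.
\end{proof}

To pass from $\I^q$ to $\I^r$ we use a no-loss lemma in the manner of Ebin--Marsden \cite{EM}. For integer $\sigma$ the argument is that of \cite{EM,Br17}. The fractional step is a simple case of interpolation of Lipschitz maps; compare \cite{Tartar}.

\begin{lemma}\label{lem:noloss}
Let $U\subset H^q(\cir,\R^n)$ be open and invariant under all $\tau_\alpha$. Let $F:\R\times U\to H^q(\cir,\R^d)$ be smooth, with $F(t,\tau_\alpha u)=\tau_\alpha F(t,u)$. If $\sigma\ge0$ and $u\in U\cap H^{q+\sigma}$, then $t\mapsto F(t,u)$ is a smooth path in $H^{q+\sigma}$.
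\end{lemma}

\begin{proof}
It is enough to show that, for every such $F$, this path is locally bounded in $H^{q+\sigma}$. Indeed, the same then holds for each $\partial_t^jF$, and Taylor's formula for $P_NF(t,u)$, with $N\to\infty$, gives smoothness in $H^{q+\sigma}$.

The case $\sigma=0$ is trivial. Let $0<\sigma<1$. Being locally Lipschitz, $F$ is Lipschitz on the compact set $[-T,T]\times\{\tau_\alpha u:\alpha\in\cir\}$. So for $|t|\le T$ and all $\alpha$,
\[
\norm{\tau_\alpha F(t,u)-F(t,u)}_{H^q}=\norm{F(t,\tau_\alpha u)-F(t,u)}_{H^q}\le L\norm{\tau_\alpha u-u}_{H^q},
\]
and the bound follows from \eqref{eq:gagliardo}.

If $\sigma\ge1$, differentiating the equivariance relation at $\alpha=0$ gives $F(t,u)'=D_uF(t,u)u'$. The map $(t,u,v)\mapsto D_uF(t,u)v$ satisfies the hypotheses on $U\times H^q$, and $(u,u')\in H^{q+\sigma-1}$. We conclude by induction on $\lfloor\sigma\rfloor$.
\end{proof}

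\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) A tail of a Cauchy sequence $(c_j)$ lies in some ball $B(c_0,1)$. Paths of length less than $2$ between its terms stay in $B(c_0,3)$. On this tail Lemma~\ref{lem:balls} therefore gives
\[
\norm{c_i-c_j}_{H^r}\le C\dist_{G^r}(c_i,c_j),\qquad|c_j'|\ge C^{-1}.
\]
So $c_j$ converges in $H^r\subset C^1$ to an immersion. By \eqref{eq:segments} it converges with respect to $\dist_{G^r}$ as well.

\smallskip
(2) We use the direct method, as in \cite{Br15}. Let $c_j:[0,1]\to\I^r$ be paths joining the two curves, with energies tending to the infimum. They all lie in one metric ball. By Lemma~\ref{lem:balls} they satisfy $|c_j'|\ge C^{-1}$ and are bounded in $H^1([0,1],H^r)$. A subsequence converges weakly in this space to some $c$. By Arzel\`a--Ascoli and the compactness of $H^r\subset C^1$, it also converges in $C([0,1],C^1)$. Hence $c$ is a path in $\I^r$ with the same endpoints, and $l_{c_j}$, $\psi_{c_j}$, $\psi_{c_j}'$ converge uniformly to $l_c$, $\psi_c$, $\psi_c'$.

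Changing variables in the Fourier coefficients in \eqref{eq:metric}, we write
\[
E(c)=\sum_{k\in\Z}\norm{z_k[c]}_{L^2(0,1)}^2,\qquad z_k[c](t)=\lambda_k(l_c)^{1/2}\int_{\cir}\dot c\,e^{-2\pi ik\psi_c}\,\psi_c'\,d\theta.
\]
In $z_k[c_j]$ the factor $\dot c_j$ converges weakly in $L^2([0,1]\times\cir)$, and the other factors converge uniformly. Thus $z_k[c_j]\to z_k[c]$ weakly in $L^2(0,1)$ for each $k$. Weak lower semicontinuity of the norm and Fatou's lemma give $E(c)\le\liminf E(c_j)$. So $c$ minimizes the energy, and hence the length. As $G^r$ is smooth and strong, $c$ is a geodesic.

\smallskip
(3) By (1), the strong Riemannian manifold $(\I^q,G^q)$ is geodesically complete. Let $F(t,u)$ be its geodesic with initial condition $u\in\I^q\times H^q$. The map $F$ is smooth, since it comes from the flow of a smooth ODE. It commutes with the $\tau_\alpha$, since these are isometries. If $u\in\I^r\times H^r$, then Lemma~\ref{lem:noloss} shows that $t\mapsto F(t,u)$ is a smooth path in $\I^r$; for $r=\infty$ apply the lemma with every $\sigma$. Variations with values in $H^r$ are dense in those with values in $H^q$. So a smooth path in $\I^r$ is a geodesic of $\I^r$ exactly when it is a geodesic of $\I^q$. This gives both global existence and uniqueness.

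\smallskip
(4) Choose $b$ with $\max\{q,\frac32\}<b<r$, and a curve $c\in\I^b\setminus H^r$. For large $N$ the curves $P_Nc$ are smooth immersions, and they converge to $c$ in $H^b$. The segments between them consist of smooth curves. So \eqref{eq:segments}, applied in $\I^b$, shows that they form a Cauchy sequence in $(\I^r,\dist_{G^q})$. By Proposition~\ref{prop:distance}, a limit in $\I^r$ would be their uniform limit $c$. Since $c\notin\I^r$, there is no limit.

Let $q>\frac32$. The same approximation shows that $\I^r$ is dense in $(\I^q,\dist_{G^q})$, which is complete by (1). It remains to see that the inclusion preserves distances. Given a path $c$ in $\I^q$ with endpoints in $\I^r$, set
\[
c_N(t)=P_Nc(t)+(1-P_N)\big((1-t)c(0)+tc(1)\big).
\]
These are paths in $H^r$ with the same endpoints. Both $c_N\to c$ and $\dot c_N\to\dot c$ in $H^q$, uniformly in $t$. So for large $N$ they lie in $\I^r$, and their lengths converge to that of $c$.

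\smallskip
(5) As in \cite{BHaM,BHM}, we shrink a circle. Let $\omega(\theta)=(\cos2\pi\theta,\sin2\pi\theta,0,\dots,0)$. By \eqref{eq:metric}, the ray $\{R\omega:R>0\}$ carries the metric $\mu(R)\,dR^2$, where
\[
\mu(R)=2\pi R+\kappa(2\pi R)^{1-2q}.
\]
Since $q<\frac32$, the integral $T=\int_0^1\mu^{1/2}dR$ is finite. Define $R(t)$ for $0\le t<T$ by $t=\int_{R(t)}^1\mu^{1/2}dR$. Then $c(t)=R(t)\omega$ is a unit speed geodesic of the ray. It tends to a constant map as $t\to T$, so it has no extension in $\I^r$.

We check that $c$ is a geodesic of $\I^r$ by symmetric criticality \cite{Palais}; it suffices to treat finite $r$. For $Q\in O(2)\times O(d-2)$ let $\varphi_Q$ be the rotation or reflection of $\cir$ with $Q\omega=\omega\circ\varphi_Q$. This compact group acts continuously on $H^r$ by $h\mapsto Qh\circ\varphi_Q^{-1}$. The action preserves $E$, and its fixed vectors are exactly the multiples of $\omega$. Hence the first variation $dE(c)$ on a compact time interval is an invariant bounded linear functional. It takes the same value on a variation as on the average of that variation over the group. The average has the form $\beta(t)\omega$ and is tangent to the ray, so this value is zero.
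\end{proof}

\appendix
\section{Smoothness of the metric}\label{app}
We rewrite the metric so that $\psi_c^{-1}$ no longer appears. Double integrals of this kind are used in \cite{DRS} to define related metrics on embedded curves.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
By \eqref{eq:moser}, real powers of positive functions in the algebra $H^{r-1}$ belong to $H^{r-1}$. By the binomial series they depend smoothly on the function. Hence $l_c$ and $(\psi_c')^{\pm1}\in H^{r-1}$ depend smoothly on $c\in\I^r$.

Write $q=n+p$ with $n$ an integer and $0\le p<1$, and put $g=\big((\psi_c')^{-1}\partial_\theta\big)^nh$. Since $H^{r-1}$ multiplies $H^a$ for $0\le a\le r-1$, the map $h\mapsto g$ is a bounded operator $H^q\to H^p$ that depends smoothly on $c$. The chain rule gives $(h^c)^{(n)}=g\circ\psi_c^{-1}$, so
\[
\norm{h}_{G^q_c}^2=l_c\int_{\cir}|h|^2\psi_c'\,d\theta+\kappa(2\pi)^{-2n}\,l_c^{1-2q}\norm{g\circ\psi_c^{-1}}_{\dot H^p}^2.
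\]
If $p=0$, the last squared norm is $\int_{\cir}|g|^2\psi_c'\,d\theta$, and we are done. If $0<p<1$, then \eqref{eq:gagliardo} with $a=0$ and a change of variables give
\[
\gamma_p\norm{g\circ\psi_c^{-1}}_{\dot H^p}^2=\int_0^1\!\!\int_\R\frac{|g(x)-g(y)|^2}{|x-y|^{1+2p}}\,w_c(x,y)\,dy\,dx,
\]
where
\[
w_c(x,y)=\psi_c'(x)\,\psi_c'(y)\left(\int_0^1\psi_c'\big(x+t(y-x)\big)\,dt\right)^{-1-2p}.
\]
The inner integral is linear in $\psi_c'$ and at least $\min\psi_c'>0$. So $c\mapsto w_c$ is smooth with values in $L^\infty(\R^2)$. By \eqref{eq:gagliardo} again, the double integral is a bounded linear function of $w_c\in L^\infty$ with values in the quadratic forms on $H^p$. This proves the claim.
\end{proof}

\end{document}
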